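\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\h}{\mathscr{H}}
\newcommand{\de}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Compactness via the maximum principle]{Compactness of free boundary minimal hypersurfaces via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 35B50}

\begin{abstract}
We give a short proof of the Ambrozio--Carlotto--Sharp compactness theorem for free boundary minimal hypersurfaces with bounded area and a lower bound on one Jacobi eigenvalue, and of their description of the limit. The key step in removing point singularities, in the interior and on the boundary alike, is the second derivative test for a quadratic polynomial in the gradient. It replaces the minimal foliations and the $\varepsilon$-regularity theorems used at this point in earlier proofs.
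\end{abstract}

\maketitle

\section{Introduction}

Let $(\Nn^{n+1},g)$ be a smooth compact Riemannian manifold with boundary, $n\geq2$. A hypersurface $M\subset\Nn$ with $\de M\subset\de\Nn$ is \emph{free boundary minimal} if its mean curvature vanishes and it is orthogonal to $\de\Nn$ along $\de M$. It is \emph{proper} if $M\cap\de\Nn=\de M$. Compactness for such hypersurfaces was studied by Fraser and Li \cite{FL14} for surfaces of fixed topology, by Guang, Li and Zhou \cite{GLZ20} in the stable case, and by Ambrozio, Carlotto and Sharp \cite{ACS18} under a bound on an arbitrary eigenvalue of the Jacobi operator. Our purpose is to give simpler proofs of the two main theorems of \cite{ACS18}.

Denote by $\M$ the class of smooth, compact, connected, proper, embedded free boundary minimal hypersurfaces of $\Nn$, and by $\lambda_p(M)$ the $p$-th Jacobi eigenvalue (see Subsection \ref{subs:spec}). Put
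\[
\M_p(\Lambda,\mu):=\{M\in\M \ | \ \h^n(M)\leq\Lambda,\ \lambda_p(M)\geq-\mu\}.
\]
A limit of proper hypersurfaces may touch $\de\Nn$ at interior points. This is excluded by the following hypothesis:
\begin{center}
$(\mathbf P)$ \ every compact embedded free boundary minimal hypersurface of $\Nn$ is proper.
\end{center}

\begin{thm}[{\cite[Theorem 2]{ACS18}}]\label{thm:main}
Assume $2\leq n\leq6$ and $(\mathbf P)$, and let $\Lambda,\mu\geq0$, $p\geq1$. Every sequence in $\M_p(\Lambda,\mu)$ has a subsequence that converges to some $M\in\M_p(\Lambda,\mu)$, locally smoothly and graphically with a finite multiplicity $m$, away from a set $\Y\subset M$ of at most $p-1$ points.
\end{thm}

We also recover the version of this result without $(\mathbf P)$, see Theorem \ref{thm:ext}. In the next statement $\Y$ is taken as small as possible, $\simeq$ means diffeomorphic, and $\widetilde M$ is the two-sided double cover of a one-sided $M$.

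\begin{thm}[{\cite[Theorem 5]{ACS18}}]\label{thm:limit}
Let $n\geq2$. Suppose that $M_k\in\M$ converge to $M\in\M$, locally smoothly and graphically with multiplicity $m$, away from a finite set $\Y\subset M$, and that $M_k\neq M$ for large $k$. Then $M$, or $\widetilde M$ if $M$ is one-sided, has positive nullity. Moreover:
\begin{enumerate}
\item if $m=1$, then $\Y=\emptyset$ and $M_k\simeq M$ for large $k$;
\item if $m\geq2$ and $M$ is two-sided, then $\Y\neq\emptyset$ and $M$ is stable with nullity one;
\item if $m\geq2$ and $M$ is one-sided, then $\widetilde M$ is stable with nullity one and $\lambda_1(M)>0$; if in addition $\Y=\emptyset$, then $m=2$ and $M_k\simeq\widetilde M$ for large $k$.
\end{enumerate}
\end{thm}

The main difficulty in Theorem \ref{thm:main} is the smoothness of the limit at a point of $\Y$. Its tangent cones there are flat, but the tangent plane could still turn slowly as the scale decreases. In \cite{ACS18}, following White \cite{Whi87}, this is ruled out at the boundary by comparison with a foliation by free boundary minimal discs. The construction of that foliation needs Schauder theory for mixed boundary conditions on a domain with an edge. Guang, Wang and Zhou \cite{GWZ21} quote this result at the boundary, and the Schoen--Simon regularity theory in the interior. A shorter route, taken in \cite{SWZ20}, separates the sheets and applies to each an Allard-type regularity theorem \cite{All72,GJ86}. A third is provided by the sheeting theorems of Bellettini, Li, Parise and Sarnataro \cite{BLPS26}, which rest on De Giorgi iteration and also cover higher dimensions.

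We use none of these. If the slope of a minimal graph passes from $0$ at one scale to $\delta e_n$ at another, then the function
\[
K(u_1^2+\dots+u_{n-1}^2)+u_n(\delta-u_n),\qquad u_l=\de u/\de x_l,
\]
is small at both scales and at least $\delta^2/4$ somewhere in between. Up to a bounded error it is a subsolution, and it has zero normal derivative on the free boundary. This contradicts the maximum principle. The argument treats all sheets at once, and it is the same at interior, boundary and touching points. The fact that a function of the gradient can be a subsolution despite one negative Hessian eigenvalue is due to De Silva and Savin \cite{DS10} in the plane and appears in all dimensions in the work of Mooney \cite{Moo20,Moo21}. What we contribute is its use to remove singularities.

Apart from textbook facts and linear elliptic theory, we quote only two Euclidean theorems for hypersurfaces without boundary, those of Schoen--Simon and Simons (Theorem \ref{thm:bern}). They are deep, and both are inputs of \cite{ACS18} as well. The remaining steps in the proof of Theorem \ref{thm:main} are known, and we include their proofs: the reflected vector field in Lemma \ref{lem:mon} comes from \cite{GJ86}, the blow-up in Lemma \ref{lem:curv} from \cite{GLZ20}, and the count of the points of $\Y$ from \cite{Sha17,ACS16,ACS18}.

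In \cite{ACS18} the foliation is needed again for Theorem \ref{thm:limit}, in order to bound a Jacobi field near $\Y$. We avoid that estimate by combining two familiar devices: the logarithmic test function of \cite{FS80}, and barriers around a strictly stable hypersurface, as in \cite{Son23,Wan20}.

Section \ref{sec:setup} contains the preliminaries and Section \ref{sec:rem} the removable singularity theorem. Theorem \ref{thm:main} is proved in Section \ref{sec:conv}, and Theorem \ref{thm:limit} in Section \ref{sec:limit}.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Admissible hypersurfaces and adapted charts}
Given a relatively open set $U\subset\Nn$, we call $\Sigma$ \emph{admissible in $U$} if it is a smooth embedded free boundary minimal hypersurface which is a closed subset of $U$. It may be disconnected or improper, and $\de\Sigma$ may be empty. We write $A$ for its second fundamental form.

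There is $r_0>0$ such that every $q\in\Nn$ is the origin of an \emph{adapted chart} $\{x\in\HH \ | \ |x|<r_0\}$. By this we mean that $g_{ij}(0)=\delta_{ij}$, that the derivatives of $g_{ij}$ are bounded independently of $q$, and that
\[
\text{either}\quad \HH=\R^{n+1},\qquad\text{or}\quad \HH=\{x_1\geq-d\},\quad d=\dist(q,\de\Nn),\quad g_{1j}\equiv\delta_{1j}.
\]
Indeed, one can use normal coordinates far from $\de\Nn$ and Fermi coordinates near it. In the second case the free boundary condition says that $e_1$ is tangent to $\Sigma$ along $\de\Sigma$, so it is the same for $g$ as for the Euclidean metric. In a chart, $\nu$ is a Euclidean unit normal of $\Sigma$ and $B_r=\{x\in\HH \ | \ |x|<r\}$. Geodesic balls are written $B_r(q)$.

After any orthogonal change of coordinates, a piece of $\Sigma$ that is a graph $x_{n+1}=u(x')$, $x'=(x_1,\dots,x_n)$, satisfies
\begin{equation}\label{eq:mse}
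a^{ij}(x',u,Du)\,u_{ij}=b(x',u,Du).
\end{equation}
Here $(a^{ij})$ is the inverse of the induced metric, and $a^{ij}$, $b$ are smooth, with bounds that do not depend on the change of coordinates. If the latter fixes $e_1$, then $u_1=0$ along $\de\Sigma$, and hence
\begin{equation}\label{eq:neu}
u_1=0,\qquad u_{1j}=a^{1j}=0\quad(j>1)\qquad\text{along }\de\Sigma .
\end{equation}

\subsection{Convergence}
We say that $\Sigma_k$ \emph{converges} to $\Sigma$ in $U$ if each compact subset of $U\sm\Sigma$ is eventually disjoint from $\Sigma_k$ and, near each point of $\Sigma$, $\Sigma_k$ eventually consists of a fixed number $m\geq1$ of graphs tending smoothly to $\Sigma$, up to the boundary. The multiplicity $m$ is locally constant on $\Sigma$. We also use this notion, and the next lemma, for dilated charts. There the metrics tend to the Euclidean one and the domains tend to $\R^{n+1}$ or to a half-space.

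\begin{lem}[Cf. \cite{GLZ20}]\label{lem:comp}
If the $\Sigma_k$ are admissible in $U$, with area and $|A|$ locally uniformly bounded, then a subsequence converges to a (possibly empty) hypersurface admissible in $U$.
\end{lem}

\begin{proof}
The curvature bound covers $\Sigma_k$ by graphs of small slope and definite size, defined over discs or, near $\de\Sigma_k$, over half-discs. Their number is locally bounded by the area bound, and they subconverge smoothly by the Schauder estimates for \eqref{eq:mse}, \eqref{eq:neu}. Two limit sheets that meet are tangent there, since a transverse intersection would persist for large $k$. This applies also to a half-disc and a disc tangent to $\de\HH$, because the approximating discs lie in $\HH$. Tangent limit sheets are ordered, as the $\Sigma_k$ are embedded. So they agree near the common point, by the strong maximum principle or the Hopf lemma.
\end{proof}

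\subsection{The Jacobi spectrum}\label{subs:spec}
Let $\eta$ be the outward unit normal of $\de\Nn$ and $\II(v,w)=-g(v,\nabla_w\eta)$. For a compactly supported normal field $v$ on an admissible $\Sigma$, not required to vanish on $\de\Sigma$, set
\[
Q(v,v)=\int_\Sigma\big(|\nabla^\perp v|^2-\Ric(v,v)-|A|^2|v|^2\big)+\int_{\de\Sigma}\II(v,v).
\]
We define $\lambda_p(\Sigma)$ as the infimum, over $p$-dimensional spaces $V$ of such fields, of $\max_{v\in V\sm\{0\}}Q(v,v)/\|v\|_{L^2}^2$. For $\Sigma\in\M$ this is the $p$-th eigenvalue of the Jacobi operator with its Robin boundary condition, and the nullity is the dimension of the kernel of $Q$. We call $\Sigma$ \emph{stable} if $\lambda_1(\Sigma)\geq0$. Three properties will be needed.
\begin{enumerate}[(E1)]
\item If $\lambda_p(\Sigma)\geq-\mu$, there are no $p$ fields with disjoint supports that each satisfy $Q(v,v)<-\mu\|v\|^2_{L^2}$. Indeed, their span would be a competitor.
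\item If $\Sigma_k$ converges to $\Sigma$, then $\lambda_p(\Sigma)\geq\limsup\lambda_p(\Sigma_k)$. To see this, extend $v/\sqrt m$ to a compactly supported ambient field, linearly in $v\in V$, and let $v_k$ be its normal part along $\Sigma_k$. Summing over the sheets gives $Q(v_k,v_k)\to Q(v,v)$ and $\|v_k\|_{L^2}\to\|v\|_{L^2}$.
\item Deleting finitely many points from $\Sigma$ does not change $\lambda_p$. Indeed, $Q$ is continuous in $H^1$, and the fields vanishing near these points are dense because $n\geq2$.
\end{enumerate}

\subsection{Monotonicity and curvature estimates}
In an adapted chart with boundary, let $z=-2de_1$ be the mirror image of the origin and $B_r^*=\{x\in\HH \ | \ |x-z|<r\}\subset B_r$. If $\HH=\R^{n+1}$, put $B_r^*=\emptyset$. With $\omega_n$ the volume of the unit $n$-ball, define
\[
\Theta(r)=\frac{\h^n(\Sigma\cap B_r)+\h^n(\Sigma\cap B_r^*)}{\omega_nr^n}.
\]

\begin{lem}\label{lem:mon}
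If $r_0$ is small enough, there is $C=C(\Nn,g)$ such that, for $\Sigma$ admissible in $B_{r_0}$ and $0<s<r<r_0/2$,
\begin{equation}\label{eq:mon}
\Theta(s)\leq(1+Cr)\Theta(r),\qquad\int_{\Sigma\cap B_r}\frac{(x\cdot\nu)^2}{|x|^{n+2}}\leq C\Theta(r).
\end{equation}
If $0\in\de\HH$ or $B_{2r}\cap\de\HH=\emptyset$, then also
\begin{equation}\label{eq:ann}
\h^n(\Sigma\cap B_r)\leq C\h^n(\Sigma\cap B_{2r}\sm B_r).
\end{equation}
\end{lem}

\begin{proof}
We have $\int_\Sigma\dv_\Sigma Y=0$ for every compactly supported Lipschitz field $Y$ tangent to $\de\HH$. Let $X$ be either $x$ or $x-z$, and put $\rho=|X|$, $\theta=X\cdot\nu/\rho$. Since $|x|\leq\rho$ on $\HH$,
\[
\dv_\Sigma X=n+O(\rho),\qquad g(\nabla^\Sigma\rho,X)=\rho\,(1-\theta^2+O(\rho)).
\]
Taking $Y=\chi(|x|/r)\,x$, with a cutoff $\chi$ equal to $1$ on $[0,1]$ and supported in $[0,2)$, gives \eqref{eq:ann}. Next let $f(\rho)=e^{\kappa\rho}\rho^{-n}$. For $\kappa$ large and $\rho\leq r_0\leq1/\kappa$,
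\[
\dv_\Sigma(fX)=f\,\big(\kappa\rho+(n-\kappa\rho)\theta^2+O(\rho)\big)\geq f\theta^2 .
\]
Let $Y$ be the sum of the fields $(f(\max\{\rho,s\})-f(r))_+X$ over the two choices of $X$ (only $X=x$ if $\HH=\R^{n+1}$). It is tangent to $\de\HH$ by symmetry, and it yields
\[
(n-Cs)e^{\kappa s}\omega_n\Theta(s)+\int_{\Sigma\cap B_r\sm B_s}\frac{(x\cdot\nu)^2}{|x|^{n+2}}\leq(n+Cr)e^{\kappa r}\omega_n\Theta(r).
\]
This implies \eqref{eq:mon}.
\end{proof}

In particular, if $\Sigma$ is admissible in $\Nn$ with $\h^n(\Sigma)\leq\Lambda$, there is $\Lambda'=\Lambda'(\Nn,g,\Lambda)$ with
\begin{equation}\label{eq:growth}
\h^n(\Sigma\cap B_s(q))\leq\Lambda's^n\qquad\text{for all }q\in\Nn,\ s>0.
\end{equation}
Here are the two results that we quote.

\begin{thm}\label{thm:bern}
Let $2\leq n\leq6$, and let $S\subset\R^{n+1}$ be a non-empty, smooth, embedded, stable minimal hypersurface without boundary.
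\begin{enumerate}[(a)]
\item \emph{(Schoen--Simon \cite{SS81}; see also \cite[Theorem 1]{Bel25}.)} If $S$ is closed in $\R^{n+1}$ and $\h^n(S\cap\{|x|<R\})\leq CR^n$ for all $R$, then $S$ is a union of hyperplanes.
\item \emph{(Simons \cite{Sim68}.)} If $S$ is a closed, dilation invariant subset of $\R^{n+1}\sm\{0\}$, then $S\cup\{0\}$ is a hyperplane.
\end{enumerate}
\end{thm}

In both cases $S$ is two-sided, because it is closed in a simply connected domain. The theorem extends to half-spaces by \emph{doubling}. Let $\Sigma$ be admissible for the Euclidean metric in a half-space $\HH$, or in $\HH\sm\{0\}$ with $0\in\de\HH$. By the strong maximum principle, a component with an interior point on $\de\HH$ equals $\de\HH$, respectively $\de\HH\sm\{0\}$. The other components are proper. Together with their mirror images they form an embedded minimal hypersurface without boundary, which is smooth by \eqref{eq:neu} and elliptic regularity. If $\Sigma$ is stable, so is this double: add the stability inequalities of its two halves.

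When $\HH=\R^{n+1}$ or $0\in\de\HH$, let us call \emph{flat cone} a set $(P\cap\HH)\sm\{0\}$, where $P$ is a hyperplane through $0$ which, in the half-space case, equals $\de\HH$ or contains $e_1$. For $2\leq n\leq6$ and $\Sigma$ non-empty and stable in the Euclidean metric, we obtain:
\begin{enumerate}[(B1)]
\item if $\Sigma$ is admissible in $\HH$ and has Euclidean area growth, then $A\equiv0$;
\item if $\Sigma$ is admissible in $\HH\sm\{0\}$ and dilation invariant, then it is a flat cone.
\end{enumerate}
For (B2), note that a hyperplane through $0$ meets $\de\HH\sm\{0\}$, so the two kinds of components cannot both occur.

\begin{lem}\label{lem:curv}
Let $2\leq n\leq6$ and $r\leq1$. If $\Sigma\ni q$ is admissible in $B_r(q)$ and satisfies \eqref{eq:growth} and $\lambda_1(\Sigma)\geq-\mu$, then $|A|(q)\leq C/r$, where $C=C(\Nn,g,\Lambda',\mu)$.
\end{lem}

\begin{proof}
Otherwise there are $\Sigma_k,q_k,r_k$ with $r_k|A|(q_k)\to\infty$. Put $\sigma_k(x)=r_k/2-\dist(x,q_k)$, let $x_k$ maximise $\sigma_k|A|$ on $\Sigma_k$, and set $\alpha_k=|A|(x_k)$. Then $\alpha_k\sigma_k(x_k)\to\infty$, and $|A|\leq2\alpha_k$ on the ball of radius $\sigma_k(x_k)/2$ about $x_k$. Dilate the adapted chart at $x_k$ by $\alpha_k$. By Lemma \ref{lem:comp}, a subsequence converges to an admissible hypersurface of $\R^{n+1}$ or of a half-space, with $|A|(0)=1$ and Euclidean area growth. It is stable by (E2), since $\mu/\alpha_k^2\to0$. This contradicts (B1).
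\end{proof}

\section{The removable singularity theorem}\label{sec:rem}

The following result holds in every dimension $n\geq2$ and does not involve stability. We work in an adapted chart with $\HH=\R^{n+1}$ or $0\in\de\HH$. Every adapted chart has this form after shrinking.

\begin{thm}\label{thm:rem}
Let $\Sigma$ be admissible in $B_{r_0}\sm\{0\}$. Suppose that every sequence $r_j\to0$ has a subsequence along which $r_j^{-1}\Sigma$ converges in $\HH\sm\{0\}$, with some finite multiplicity, to a flat cone. Then $\Sigma\cup\{0\}$ is admissible in $B_{r_0}$.
\end{thm}

\begin{proof}
Put $\Sigma_r=\Sigma\cap\{|x|=r\}$. By hypothesis, $\Sigma_r\neq\emptyset$ for small $r$ and, as $r\to0$,
\begin{equation}\label{eq:flat}
\max_{\Sigma_r}\Big(\frac{|x\cdot\nu|}{r}+r|A|\Big)\to0,\qquad\max_{x,y\in\Sigma_r}\angle(T_x\Sigma,T_y\Sigma)\to0,
\end{equation}
where $\angle$ is the Euclidean angle between hyperplanes. So, after decreasing $r_0$, the Euclidean gradient of $|x|$ along $\Sigma$ never vanishes. It is tangent to $\de\Sigma$, because $x\cdot e_1=0$ there. Following one of its flow lines, we find a continuous curve $\gamma$ with $\gamma(r)\in\Sigma_r$ for all small $r$. If $\de\Sigma\neq\emptyset$ we take $\gamma$ inside $\de\Sigma$. Let $P_r=T_{\gamma(r)}\Sigma$.

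\medskip
\noindent\textbf{Step 1: a subsolution.}
Consider a piece of $\Sigma$ near $0$ which is a graph with $|Du|\leq1/2$ in some rotated coordinates. Write $L=a^{ij}\de_i\de_j$. The eigenvalues of $(a^{ij})$ lie in $[1/2,2]$. The quantity $E=\sum_{l<n}|Du_l|^2$ controls every second derivative of $u$ except $u_{nn}$, and we can solve \eqref{eq:mse} for $u_{nn}$. Differentiating \eqref{eq:mse} gives $|Lu_l|\leq C(1+|D^2u|^2)$. Hence
\[
|D^2u|^2\leq C_0(1+E),\qquad|Lu_l|\leq C_0(1+E)\quad(1\leq l\leq n),
\]
with $C_0$ independent of the piece and of the rotation. Let $K=5C_0$, let $0<\delta\leq(4nK+5)^{-1}$, and define
\[
\psi=K\sum_{l<n}u_l^2+u_n(\delta-u_n)+K|x'|^2 .
\]
Wherever $|Du|\leq2\delta$ we have
\begin{align*}
L\psi&=2K\sum_{l<n}a^{ij}u_{li}u_{lj}-2a^{ij}u_{ni}u_{nj}+2K\sum_{l<n}u_lLu_l+(\delta-2u_n)Lu_n+2K\sum_ia^{ii}\\
&\geq KE-4C_0(1+E)-(4nK+5)\delta\,C_0(1+E)+nK\ \geq\ (n-1)K>0 .
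\end{align*}
Therefore $\psi$ has no local maximum at an interior point where $|Du|\leq2\delta$. If the rotation fixes $e_1$, the same holds at points of $\de\Sigma$. Indeed, $\psi_1=0$ there by \eqref{eq:neu}. At a local maximum we would thus have $D\psi=0$ and $D^2\psi(\xi,\xi)\leq0$ for all $\xi$ in a half-space, hence for all $\xi$.

\medskip
\noindent\textbf{Step 2: the planes $P_r$ converge as $r\to0$.}
Suppose not. Then we can fix $\delta$ as in Step 1 such that, for every small $r$, there is $s<r$ with $\angle(P_s,P_r)=\arctan\delta$. Take the largest such $s$, so that $\angle(P_t,P_r)\leq\arctan\delta$ for $s\leq t\leq r$. Choose orthogonal coordinates in which
\[
P_r=\{x_{n+1}=0\},\qquad P_s=\{x_{n+1}=\delta x_n\}.
\]
If $\de\Sigma\neq\emptyset$, both planes contain $e_1$, and since $n\geq2$ we can keep $e_1$ fixed.

Consider the compact set $W=\Sigma\cap\{s\leq|x|\leq r\}$, and let $o(1)$ refer to $r\to0$. By \eqref{eq:flat}, near each point of $W$ the hypersurface is a graph with $|Du|\leq2\delta$. The slope $Du$ is determined by the tangent plane, so $\psi$ is a well defined function on $W$. Again by \eqref{eq:flat},
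\[
Du=o(1)\ \text{ on }\Sigma_r,\qquad Du=\delta e_n+o(1)\ \text{ on }\Sigma_s,
\]
so that $\psi=o(1)$ on $\Sigma_r\cup\Sigma_s$. Along $\gamma$, however, $u_n$ passes from $0$ to $\delta$, and where $u_n=\delta/2$ we have $\psi\geq\delta^2/4$. For small $r$ the maximum of $\psi$ on $W$ is therefore attained at a point with $s<|x|<r$. This contradicts Step 1.

\medskip
\noindent\textbf{Step 3: $\Sigma$ is a union of $C^1$ graphs.}
By Step 2 and \eqref{eq:flat}, $T_x\Sigma$ tends to a hyperplane $P$ as $x\to0$. By hypothesis $(P\cap\HH)\sm\{0\}$ is a flat cone. If $P=\de\HH$, then $\Sigma$ has no boundary points near $0$. If $\HH$ is a half-space and $e_1\in P$, then no interior point of $\Sigma$ near $0$ lies on $\de\HH$. So in every case the orthogonal projection $\pi:\Sigma\to P\cap\HH$ is, near $0$, a local diffeomorphism of manifolds with boundary.

Since $x\cdot\nu=o(|x|)$, we have $|\pi(x)|/|x|\to1$. Thus $\pi$, restricted to the part of $\Sigma$ near $0$, is a proper map onto $D\sm\{0\}$, where $D\subset P\cap\HH$ is a small disc or half-disc centred at $0$. It is therefore a finite covering. As $\Sigma$ is embedded, the points of each fibre are ordered by height, and the covering is trivial. So $\Sigma$ consists near $0$ of graphs $u^1<\dots<u^\ell$ over $D\sm\{0\}$. Each of them extends to a function $u\in C^1(D)$ with $u(0)=0$ and $Du(0)=0$, and $|D^2u|\leq C/|x'|$ by \eqref{eq:flat}.

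\medskip
\noindent\textbf{Step 4: linear regularity.}
We regard \eqref{eq:mse} as a linear equation for $u$ with continuous coefficients. If $D$ is a half-disc, extend $a^{1j}=a^{j1}$ ($j>1$) oddly across $\{x_1=0\}$, and $u$, $b$ and the other $a^{ij}$ evenly. By \eqref{eq:neu}, $u$ remains $C^1$, and $C^2$ off the origin, and the extension preserves the continuity and the H\"older continuity of the coefficients. In either case we have an equation on a full disc, and $u\in W^{2,3/2}$ since $n\geq2$.

The interior $L^q$ theory \cite[Lemma 9.16]{GT} gives $u\in W^{2,q}_{\mathrm{loc}}$ for all $q<\infty$, so $u\in C^{1,\alpha}$. The coefficients are then H\"older continuous, and $u\in C^{2,\alpha}$ by \cite[Theorem 9.19]{GT}. Schauder theory, with the Neumann condition in the case of a half-disc, now shows that $u$ is smooth on $D$.

Finally, if $\ell\geq2$, then $u^2-u^1$ solves a linear elliptic equation, is positive off the origin, and vanishes there together with its gradient. This is impossible by the strong maximum principle or the Hopf lemma. Hence $\ell=1$, and $\Sigma\cup\{0\}$ is admissible.
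\end{proof}

\section{The convergence theorem}\label{sec:conv}

The next statement does not assume $(\mathbf P)$. It contains Theorem \ref{thm:main}, since under $(\mathbf P)$ the limit is proper.

\begin{thm}\label{thm:ext}
Let $2\leq n\leq6$, and let $M_k$ be connected and admissible in $\Nn$, with $\h^n(M_k)\leq\Lambda$ and $\lambda_p(M_k)\geq-\mu$. Then there are a connected hypersurface $M$ admissible in $\Nn$, a set $\Y\subset M$ with $|\Y|\leq p-1$ and an integer $m\geq1$ such that a subsequence converges in $\Nn\sm\Y$ to $M\sm\Y$ with multiplicity $m$. Moreover, $m\h^n(M)\leq\Lambda$ and $\lambda_p(M)\geq-\mu$.
\end{thm}

\begin{proof}
Call $y$ a \emph{concentration point} of a subsequence if, along it, there are $x_k\in M_k$ with $x_k\to y$ and $|A|(x_k)\to\infty$. No subsequence has $p$ such points. Indeed, by (E1), one of $p$ disjoint balls around them would satisfy $\lambda_1\geq-\mu$ for infinitely many $k$, against Lemma \ref{lem:curv}. Pass to a subsequence with the largest possible number of concentration points, and let $\Y$ be the set of these points. By maximality, $|A|$ is locally uniformly bounded on $\Nn\sm\Y$. By Lemma \ref{lem:comp}, a further subsequence converges to some $M_0$ admissible in $\Nn\sm\Y$. It satisfies \eqref{eq:growth}, and $\lambda_p(M_0)\geq-\mu$ by (E2).

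Fix $y\in\Y$ and an adapted chart at $y$, shrunk as in Section \ref{sec:rem} and containing no other point of $\Y$. Each ball $B_r$ meets $M_k$ for large $k$. Applying \eqref{eq:ann} and \eqref{eq:mon} to $M_k$ and passing to the limit, we find for all small $r$ that
\begin{equation}\label{eq:lim}
M_0\cap\{r\leq|x|\leq2r\}\neq\emptyset,\qquad\int_{M_0\cap B_r}\frac{(x\cdot\nu)^2}{|x|^{n+2}}<\infty .
\end{equation}
Furthermore, $\lambda_1(M_0\cap B_r)\geq-\mu$ for some $r>0$. If not, since compact subsets of $M_0$ stay away from $y$, we could choose $p$ fields violating (E1) in smaller and smaller balls. Lemma \ref{lem:curv} then gives $|A|\leq C/|x|$ on $M_0$ near $y$.

Let $r_j\to0$. By Lemma \ref{lem:comp}, a subsequence of $r_j^{-1}M_0$ converges to a hypersurface admissible in the Euclidean $\HH\sm\{0\}$. The limit is stable by (E2), and non-empty by \eqref{eq:lim}. The integrand in \eqref{eq:lim} is scale invariant as a measure, and its integral over $B_{Rr_j}$ tends to zero for each $R$. So $x\cdot\nu\equiv0$ on the limit, which is therefore dilation invariant. By (B2) it is a flat cone. Theorem \ref{thm:rem} applies, and $M=M_0\cup\Y$ is admissible in $\Nn$.

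Being the Hausdorff limit of the connected compact sets $M_k$, the hypersurface $M$ is connected. So is $M\sm\Y$, because $n\geq2$. Hence the multiplicity is a constant $m$, and $m\h^n(M)\leq\Lambda$. Lastly, $\lambda_p(M)=\lambda_p(M_0)\geq-\mu$ by (E3).
\end{proof}

\section{Stability and degeneracy of the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Note that $M_k\to M$ in the Hausdorff sense, since $\Y\subset M$.

\medskip
\noindent\textbf{Multiplicity one implies $\Y=\emptyset$.}
We use a blow-up argument of White \cite{Whi05}. Let $m=1$. By \eqref{eq:ann}, $\limsup_k\h^n(M_k\cap B_r(y))\leq Cr^n$ for $y\in\Y$ and small $r$. So the area measures of the $M_k$ converge weakly to that of $M$. Suppose that $\alpha_k=\max_{M_k}|A|\to\infty$ along a subsequence, the maximum being attained at $x_k\to y\in M$. Let $\Theta_k$ be the area ratio of $M_k$ in the adapted chart at $x_k$.

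If $y\notin\de\Nn$, then $M$ has density $1$ at $y$, and $B_r^*=\emptyset$ for small $r$ and large $k$. If $y\in\de\Nn$, then $M$ has density $1/2$ at $y$ by properness, and $B_r^*\subset B_r$. In both cases $\limsup_{r\to0}\limsup_k\Theta_k(r)\leq1$. By \eqref{eq:mon}, $\limsup_k\Theta_k(R/\alpha_k)\leq1$ for every $R$. Dilating by $\alpha_k$, we obtain a Euclidean admissible limit with $|A|(0)=1$ and $\Theta\leq1$ at all radii. Its component through $0$, doubled if $\HH$ is a half-space, is a smooth minimal hypersurface with area at most $\omega_nR^n$ in each ball $\{|x|<R\}$. By the equality case of the classical monotonicity formula it is a hyperplane, a contradiction.

Thus $|A|$ is uniformly bounded, and by Lemma \ref{lem:comp} the convergence is smooth everywhere. This proves (1).

\medskip
\noindent\textbf{The case when $M$ is two-sided.}
Let $N$ be a unit normal of $M$, and identify normal fields with functions. Extend $N$ to a vector field tangent to $\de\Nn$. Its flow identifies a neighbourhood of $M$ with $M\times(-\tau,\tau)$. The area of the graph of $u$ has the form $\int F(x,u,\nabla u)$, and the second variation of this functional at $u=0$ is $Q$.

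Let $\Omega$ be open and relatively compact in $M\sm\Y$. Let $u_k^-,u_k^+$ be free boundary minimal graphs over $\Omega$ tending smoothly to $0$, and put $w_k=u_k^+-u_k^-$. Subtracting the weak Euler--Lagrange equations, we get for all $f$ compactly supported in $\Omega$ (and free on $\de M$)
\begin{equation}\label{eq:Qk}
Q_k(w_k,f)=0,\qquad Q_k(v,f):=\int_\Omega a_k(\nabla v,\nabla f)+b_k\cdot\nabla(vf)+c_kvf .
\end{equation}
Here $a_k,b_k,c_k$ are the averages of the second derivatives of $F$ with respect to $(u,\nabla u)$ along the segment from $u_k^-$ to $u_k^+$. They converge uniformly to their values at $u=0$. Hence $Q_k\to Q$, and $a_k$ is uniformly positive definite for large $k$.

If $m=1$, take $\Omega=M$, $u_k^-=0$, and let $u_k^+\not\equiv0$ describe $M_k$. Testing \eqref{eq:Qk} with $w_k$ bounds $w_k/\|w_k\|_{L^2}$ in $H^1$. A weak limit has unit $L^2$ norm and lies in the kernel of $Q$. So $M$ has positive nullity.

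If $m\geq2$, let $u_k^\pm$ be the top and bottom sheets of $M_k$, so that $w_k>0$. Testing \eqref{eq:Qk} with $f^2/w_k$ gives
\[
Q_k(f,f)=Q_k(f,f)-Q_k(w_k,f^2/w_k)=\int_\Omega w_k^2\,a_k\big(\nabla(f/w_k),\nabla(f/w_k)\big)\geq0 .
\]
Letting $k\to\infty$ and using (E3), we find $\lambda_1(M)\geq0$.

Suppose that $\lambda_1(M)>0$. Then $Q$ is coercive, and there is a smooth $\varphi$ with $Q(\varphi,f)=\int_Mf+\int_{\de M}f$ for all $f$. That is,
\[
\Delta\varphi+(|A|^2+\Ric(N,N))\varphi=-1\ \text{ in }M,\qquad\de_\eta\varphi+\II(N,N)\varphi=1\ \text{ on }\de M.
\]
Testing with the negative part of $\varphi$ shows that $\varphi\geq0$. The two equations exclude a minimum with value zero, so $\varphi>0$. The graphs $S_t$ of $t\varphi$ therefore foliate a neighbourhood of $M$; we view $t$ as a function there. Let $N_t$ be the upward unit normal of $S_t$ and $\vec H_t$ its mean curvature vector. The left-hand sides above are the $t$-derivatives at $0$ of $g(\vec H_t,N_t)$ and $-g(N_t,\eta)$, so
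\[
g(\vec H_t,N_t)=-t+O(t^2)\ \text{ on }S_t,\qquad g(N_t,\eta)=-t+O(t^2)\ \text{ on }\de S_t .
\]
For large $k$, the function $t$ is small on $M_k$ and has no positive maximum there. At a point of $\de M_k$, the outward conormal is $\eta$ and $\de_\eta t<0$. At an interior point, the minimal hypersurface $M_k$ would touch $S_t$ from below, which forces $g(\vec H_t,N_t)\geq0$. In the same way $t$ has no negative minimum. Hence $M_k\subset M$, contradicting $m\geq2$.

We conclude that $\lambda_1(M)=0$. The first eigenvalue is simple, with a positive eigenfunction, so the nullity is one. If $\Y$ were empty, $M_k$ would be the union of $m\geq2$ disjoint graphs over $M$, which is impossible as $M_k$ is connected. This proves (2).

\medskip
\noindent\textbf{The case when $M$ is one-sided.}
A tubular neighbourhood of $M$ has a double cover in which $\widetilde M$ is embedded and two-sided. The preimages $\widetilde M_k$ of the $M_k$ converge to $\widetilde M$ with multiplicity $m$, away from the preimage of $\Y$. The connectedness of $M_k$ was used above only to show that $\Y\neq\emptyset$. So $\widetilde M$ has positive nullity and, if $m\geq2$, it is stable with nullity one.

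Let $m\geq2$. Normal fields on $M$ correspond to odd functions on $\widetilde M$. The kernel of $Q$ on $\widetilde M$ is spanned by a positive function, which is not odd. Hence $\lambda_1(M)>0$. If $\Y=\emptyset$, then $\widetilde M_k$ consists of $m$ disjoint graphs over $\widetilde M$ and doubly covers the connected $M_k$. So $m=2$ and each graph is diffeomorphic to $M_k$. This proves (3).
\end{proof}

\end{document}
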